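\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{conj}{Conjecture}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{notation}[prop]{Notation}
\newtheorem{construction}[prop]{Construction}
\newtheorem{rec}[prop]{Recollection}

\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\Oc}{\mathcal O}
\newcommand{\Xc}{\mathcal X}\newcommand{\Yc}{\mathcal Y}
\newcommand{\Zc}{\mathcal Z}\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}\newcommand{\D}{\mathrm D}
\newcommand{\RG}{\mathrm R\Gamma}\newcommand{\id}{\mathrm{id}}
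\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\diag}{diag}

\title{Strong Exceptional Collections on Orbifold Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every smooth projective toric Deligne--Mumford stack of dimension two has a full strong exceptional collection. This is the two-dimensional case of a conjecture recorded by Efimov, and no positivity of the anticanonical class is assumed. More generally, a complex orbifold surface with rational coarse space has such a collection exactly when its branch curves are rational. As applications, we obtain strong collections for all log del Pezzo surfaces, viewed as stacks, and a criterion for equivariant derived categories of rational surfaces.
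\end{abstract}

\tableofcontents

\section{Introduction}

Beilinson showed that $\Oc,\dots,\Oc(n)$ is a full strong exceptional collection on $\PP^n$. Any such collection identifies the derived category with that of a directed quiver with relations \cite{Bon}. King \cite{King} conjectured that every smooth complete toric variety has a collection of this kind consisting of line bundles. This fails already for surfaces \cite{HP06}, and it also fails for Fano varieties \cite{Ef}.

If one drops both the line bundles and the strongness, there is a general theorem: Kawamata \cite{Ka06} constructed a full exceptional collection on every smooth projective toric Deligne--Mumford stack. The introduction of \cite{Ef} records the expectation that only the line bundles have to be dropped.

\begin{conj}
The bounded derived category of a smooth projective toric Deligne--Mumford stack is generated by a strong exceptional collection.
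\end{conj}

In dimension two, Borisov--Hua \cite{BH} proved this for Fano stacks and Ishii--Ueda \cite{IU09} for weak Fano stacks. Both use line bundles, so by \cite{HP06} neither result can extend to all surfaces. In this note we treat the general two-dimensional case, using sheaves of large rank.

\subsection{What is proved here?}

We work over $\CC$. Our main result is the following.

\begin{mainthm}\label{A}
Every smooth projective toric Deligne--Mumford stack of dimension two has a full strong exceptional collection of torsion-free sheaves.
\end{mainthm}

The torus action is not needed in the proof. We deduce Theorem~\ref{A} from a criterion which allows arbitrary stabilizers. See Notation~\ref{not:stacks} for the terminology.

\begin{mainthm}\label{B}
Let $\Xc$ be an orbifold surface whose coarse space is rational. The following are equivalent.
\begin{enumerate}
\item $\D(\Xc)$ has a full strong exceptional collection of torsion-free sheaves.
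\item $\D(\Xc)$ has a tilting object.
\item $K_0(\D(\Xc))$ is finitely generated.
\item Every branch curve of $\Xc$ is rational.
\end{enumerate}
\end{mainthm}
\begin{proof}
The main implication is $(4)\Rightarrow(1)$. It combines Propositions~\ref{base}, \ref{transport}, \ref{root} and \ref{reduce}. The details, and the deduction of Theorem~\ref{A}, are in Section~\ref{sec:end}.
\end{proof}

Two special cases deserve to be spelled out.

\begin{mainthm}\label{C}
\leavevmode
\begin{enumerate}
\item The canonical stack of a rational projective surface with quotient singularities has a full strong exceptional collection. This applies to every log del Pezzo surface.
\item Let a finite group $\Gamma$ act faithfully on a smooth projective surface $S$, with $S/\Gamma$ rational. Then $\D([S/\Gamma])$ has a full strong exceptional collection if and only if every irreducible curve fixed pointwise by a nontrivial element of $\Gamma$ has rational image in $S/\Gamma$.
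\end{enumerate}
\end{mainthm}
\begin{proof}
Apply Theorem~\ref{B}. A canonical stack has no branch curves, and the branch curves of $[S/\Gamma]$ are the images described in (2).
\end{proof}

\begin{rem}[What is not proved]
We do not prove the conjecture in dimension three or higher. Our induction relies on every geometric step preserving torsion-free sheaves, and the functors attached to flips do not have this property. Even on surfaces, the sheaves we construct need not be locally free.
\end{rem}

\subsection{Precedents and technical points}

We first list the earlier work on which the argument rests, and then explain what has to be added to it.

\begin{rem}[Semiorthogonal decompositions]
The decompositions used below are known. The functor of Section~\ref{sec:abelian} is due to Kawamata \cite{Ka05}, who described its complement in the toric case in \cite{Ka13}. Ishii--Ueda \cite{IU15} decomposed the derived categories of canonical stacks and of root stacks, and we follow them in reducing to abelian stabilizers through the McKay correspondence. Gugiatti--Rota \cite{GR} made the resulting exceptional collections explicit for a series of log del Pezzo surfaces. Our contribution is strongness.
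\end{rem}

\begin{rem}[Tilting objects]
Hille--Perling \cite{HP14} constructed tilting bundles on smooth rational surfaces by universal extensions. For root constructions see Lerner--Oppermann \cite{LO}, and for blow-ups in higher dimension see \cite{Blow}. A universal extension removes an $\Ext^1$ group, but it may create endomorphisms, so the summands of the resulting tilting object need not be exceptional; compare \cite[Question 8.2]{Blow}. We form a universal extension only when it is a mutation.
\end{rem}

\begin{rem}[Strategy]
We start from a smooth surface and add the stack structure in steps. Each step adjoins some torsion sheaves to a collection that is already strong. After a high twist the enlarged collection is again strong, up to shifts. The difficulty is to repeat this, because the torsion sheaves of two different steps can have morphisms in two degrees. We therefore mutate each torsion sheaf into a torsion-free one before going on. Section~\ref{sec:primed} isolates a condition on the first two members of a collection which permits these mutations and which survives both the mutations and the steps.
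\end{rem}

\subsection{Conventions}

\begin{notation}[Stacks]\label{not:stacks}
An \emph{orbifold surface} $\Xc$ is a smooth proper connected Deligne--Mumford stack of dimension two over $\CC$, with trivial generic stabilizer and projective coarse space $X$. The stabilizer of a point acts faithfully on the tangent space, and we view it as a subgroup of $\mathrm{GL}_2(\CC)$. A \emph{branch curve} is an irreducible curve in $X$ along which the stabilizers are nontrivial. It is \emph{rational} if its normalization is $\PP^1$. A \emph{reflection} is a nontrivial element of finite order in $\mathrm{GL}_2(\CC)$ with an eigenvalue $1$.
\end{notation}

\begin{notation}[Sheaves]
All sheaves are coherent, and $\D(\Xc)$ is their bounded derived category. A sheaf is \emph{torsion} if its support is nowhere dense, and \emph{torsion-free} if it has no nonzero torsion subsheaf. Pushforward to the coarse space is exact, so Serre vanishing holds for the pullback of an ample line bundle on $X$.
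\end{notation}

\begin{notation}[Exceptional collections]
A sequence $(E_1,\dots,E_n)$ is \emph{exceptional} if $\RHom(E_i,E_i)=\CC$ and $\RHom(E_j,E_i)=0$ for $j>i$. It is \emph{strong} if every $\RHom(E_i,E_j)$ lies in degree zero, and \emph{full} if it generates the category. The \emph{right mutation} of an exceptional pair $(A,B)$ is the pair $(B,A')$, where $A'$ is the cone of $A\to\RHom(A,B)^*\otimes B$. It is again exceptional and generates the same subcategory \cite{Bon}.
\end{notation}

\section{Primed collections}\label{sec:primed}

This section contains the algebraic part of the argument. Throughout, $\Xc$ is a fixed orbifold surface.

\subsection{Definitions}

\begin{defn}[Primed collection]
Let $(E,G,F_1,\dots,F_r)$ be a strong exceptional collection of torsion-free sheaves. Put
\[
U=\Hom(E,G),\qquad R=\ker(U\otimes E\to G).
\]
Each $\psi\in U^*$ gives a morphism $\iota_\psi\colon R\to U\otimes E\to E$. We call the collection \emph{primed} if:
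\begin{itemize}
\item[(P1)] the evaluation map $\Hom(E,F)\otimes E\to F$ is surjective for $F\in\{G,F_1,\dots,F_r\}$;
\item[(P2)] the composition map $U\otimes\Hom(G,F_i)\to\Hom(E,F_i)$ is surjective for every $i$;
\item[(P3)] $\rk R\geq2$, and $\iota_\psi$ is injective with torsion-free cokernel for every $\psi\neq0$.
\end{itemize}
\end{defn}

\begin{defn}[Absorbable sheaf]
A nonzero torsion sheaf $Q$ is \emph{absorbable} by a primed collection as above if:
\begin{itemize}
\item[(Q1)] $\RHom(Q,F)$ lies in degree one for $F\in\{R,E,G,F_1,\dots,F_r\}$;
\item[(Q2)] $\Ext^1(Q,E)\otimes\Hom(E,F)\to\Ext^1(Q,F)$ is surjective for $F\in\{G,F_1,\dots,F_r\}$;
\item[(Q3)] there is an exact sequence $0\to R\to\widetilde R\to Q^{\oplus2}\to0$ with $\widetilde R$ torsion-free.
\end{itemize}
\end{defn}

The second copy of $Q$ in (Q3) is used through the following lemma.

\begin{lem}\label{plane}
Let $Q$ be absorbable.
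\begin{enumerate}
\item Condition (Q3) also holds with $E$ in place of $R$.
\item Each of $\Ext^1(Q,R)$ and $\Ext^1(Q,E)$ contains a two-dimensional subspace whose nonzero elements are extensions with torsion-free middle term.
\item For $\psi\neq0$, the map $\Ext^1(Q,R)\to\Ext^1(Q,E)$ induced by $\iota_\psi$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
By (P1) there exists $\psi\neq0$. The pushout of $\widetilde R$ along $\iota_\psi$ is an extension of $\coker\iota_\psi$ by $\widetilde R$, so it is torsion-free. This proves (1).

For (2), pull back the sequence in (Q3) along the maps $c\colon Q\to Q^{\oplus2}$ with $c\in\CC^2$. The class depends linearly on $c$. If $c\neq0$, the middle term is a subsheaf of $\widetilde R$, so it is torsion-free and the class is nonzero. By (1) the same applies to $E$.

Finally, (3) holds because $\Hom(Q,\coker\iota_\psi)=0$.
\end{proof}

\subsection{Absorbing torsion sheaves}

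The goal of this subsection is the following.

\begin{prop}\label{absorb}
Let $(Q_k,\dots,Q_1,E,G,F_1,\dots,F_r)$ be an exceptional collection. Assume that $(E,G,F_1,\dots,F_r)$ is primed, that every $Q_j$ is absorbable by it, and that $\Ext^{\geq2}(Q_j,Q_i)=0$ for all $i,j$. Then the subcategory generated by this collection is generated by a primed collection.
\end{prop}

We will remove $Q=Q_1$ by two mutations.

\begin{construction}\label{mutate}
Put $V=\Ext^1(Q,E)$ and form the universal extension
\begin{equation}\label{eq:E}
0\to V^*\otimes E\to E'\to Q\to0.
\end{equation}
By (Q1), the pair $(E,E')$ is the right mutation of $(Q[-1],E)$. We have $\RHom(E,E')=V^*$, and we write $j_\xi\colon E\to E'$ for the morphism given by $\xi\in V^*$. It is injective for $\xi\neq0$. Since $V\neq0$, the right mutation $(E',G')$ of $(E,E')$ is given by an exact sequence of sheaves
\begin{equation}\label{eq:G}
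0\to E\to V\otimes E'\to G'\to0.
\end{equation}
Here $\RHom(E',G')=V$, and the surjection is the evaluation map.
\end{construction}

\begin{lem}\label{tf}
The sheaves $E'$, $G'$ and $\coker j_\xi$, for $\xi\neq0$, are torsion-free.
\end{lem}
\begin{proof}
By Lemma~\ref{plane}(2), the hyperplane $\ker\xi\subset V$ contains a nonzero class $v$ whose middle term $E_v$ is torsion-free. Pushing \eqref{eq:E} out along $v$ gives a surjection $E'\to E_v$ with kernel $v^\perp\otimes E$, where $\xi\in v^\perp\subset V^*$. Thus $\coker j_\xi$ is an extension of $E_v$ by $(v^\perp/\CC\xi)\otimes E$, and is torsion-free. The sheaf $E'$ is an extension of $\coker j_\xi$ by $E$. The sheaf $G'$ is an extension of $\coker j_\xi$ by $(\ker\xi)\otimes E'$.
\end{proof}

For $F\in\{G,F_1,\dots,F_r\}$ we put
\[
A_F=\Hom(E,F),\qquad B_F=\ker\bigl(V\otimes A_F\to\Ext^1(Q,F)\bigr).
\]
The next lemma says that $B_F$ is sufficiently nondegenerate. It gives the two surjectivity statements that we need.

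\begin{lem}\label{key}
Let $\theta\colon A_F\to V^*$ be a linear map such that
\[
(\id_V\otimes\theta)(B_F)\subseteq\CC\cdot\id_V\subseteq V\otimes V^*.
\]
Then $\theta=0$.
\end{lem}
\begin{proof}
Suppose first that $F=G$, so that $A_F=U$. Applying $\RHom(Q,-)$ to $0\to R\to U\otimes E\to G\to0$ identifies $B_G$ with $\Ext^1(Q,R)$. Under this identification,
\[
(\id_V\otimes\psi)(w)=\iota_\psi\circ w\qquad\text{for }\psi\in U^*,\ w\in B_G.
\]
By Lemma~\ref{plane}(2) we have $\dim B_G\geq2$. Hence some $w\neq0$ satisfies $(\id_V\otimes\theta)(w)=0$. For any $v\in V$, the functional $\psi=\theta(-)(v)$ then satisfies $\iota_\psi\circ w=0$, so it vanishes by Lemma~\ref{plane}(3). Therefore $\theta=0$.

Now let $F=F_i$. A morphism $f\colon G\to F$ induces $f_*\colon A_G\to A_F$, and $\id_V\otimes f_*$ sends $B_G$ into $B_F$. By the first case $\theta\circ f_*=0$. The images of the maps $f_*$ span $A_F$ by (P2), so $\theta=0$.
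\end{proof}

\begin{proof}[Proof of Proposition~\ref{absorb}]
We use induction on $k$, the case $k=0$ being trivial. The collection
\[
(Q_k,\dots,Q_2,E',G',G,F_1,\dots,F_r)
\]
is exceptional and generates the same subcategory. It suffices to show that $(E',G',G,F_1,\dots,F_r)$ is primed and that $Q_2,\dots,Q_k$ are absorbable by it. By \eqref{eq:G}, the roles of $U$, $R$ and $\iota_\psi$ are now played by $V$, $E$ and $j_\xi$. Below, $F$ ranges over $\{G,F_1,\dots,F_r\}$.

\emph{Strongness.} By \eqref{eq:E}, (Q1) and (Q2), we have $\RHom(E',F)=B_F$ in degree zero. By \eqref{eq:G}, $\RHom(G',F)$ is then the complex in degrees $0$ and $1$ given by
\[
c\colon V^*\otimes B_F\to A_F,\qquad \xi\otimes b\mapsto b\circ j_\xi=(\xi\otimes\id)(b).
\]
If $\alpha\in A_F^*$ vanishes on the image of $c$, then $(\id_V\otimes\alpha)(B_F)=0$. Lemma~\ref{key}, applied to $\theta=\alpha(-)\,\xi$ for some $\xi\neq0$, gives $\alpha=0$. So $c$ is surjective, the new collection is strong, and $\Hom(G',F)=\ker c$. Its members are torsion-free by Lemma~\ref{tf}.

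\emph{Conditions (P1) and (P3).} Surjectivity of $c$ says that every morphism $E\to F$ is a sum of morphisms factoring through $E'$. Hence $E'$ generates $F$. It generates $G'$ by \eqref{eq:G}. Condition (P3) follows from Lemma~\ref{tf} and the inequality $\rk E\geq\rk R\geq2$.

\emph{Condition (P2).} We must show that the contraction $V\otimes\ker c\to B_F$ is surjective. Let $\beta\in B_F^*$ vanish on its image. For each $v\in V$, the functional $v\otimes\beta$ on $V^*\otimes B_F$ vanishes on $\ker c$. So it equals $\alpha_v\circ c$ for a unique $\alpha_v\in A_F^*$, which depends linearly on $v$. Define $\theta\colon A_F\to V^*$ by $\theta(a)(v)=\alpha_v(a)$. The identity
\[
\alpha_v\bigl((\xi\otimes\id)(b)\bigr)=\xi(v)\,\beta(b)
\]
says that $(\id_V\otimes\theta)(b)=\beta(b)\,\id_V$ for all $b\in B_F$. By Lemma~\ref{key} we get $\theta=0$, and hence $\beta=0$.

\emph{Absorbability.} Fix $j\geq2$. The complex $\RHom(Q_j,Q)$ lies in degrees $0$ and $1$, and $\RHom(Q_j,E)$ lies in degree $1$. By \eqref{eq:E} and \eqref{eq:G}, both $\RHom(Q_j,E')$ and $\RHom(Q_j,G')$ lie in degrees $0$ and $1$. They vanish in degree $0$ by Lemma~\ref{tf}. This gives (Q1). Condition (Q2) for $G'$ follows from \eqref{eq:G} and $\Ext^2(Q_j,E)=0$. For $F$ it follows from the old condition (Q2) and the surjectivity of $c$. Condition (Q3) is Lemma~\ref{plane}(1), applied to $Q_j$.
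\end{proof}

\section{The start of the induction}

Here we produce full primed collections when there is no stack structure. We begin with the plane and the Hirzebruch surfaces, and then absorb the exceptional curves.

\subsection{Minimal surfaces}

\begin{rec}[Kronecker modules]\label{kron}
Let $(P_0,P_1)$ be a strong exceptional pair with $h=\dim\Hom(P_0,P_1)\geq3$. Define $(P_k,P_{k+1})$ to be the right mutation of $(P_{k-1},P_k)$. The functor $\RHom(P_0\oplus P_1,-)$ identifies $\langle P_0,P_1\rangle$ with the derived category of the Kronecker quiver with $h$ arrows. It sends the $P_k$ to the indecomposable preprojective modules. The dimensions of $\Hom(P_0,P_k)$ form the increasing sequence $1,h,h^2-1,\dots$. If a module $N$ has no preprojective summand, then $\Ext^1(P_k,N)=0$ for all $k$. See \cite[Chapter VIII]{ARS}.
\end{rec}

\begin{lem}\label{minimal}
Let $Y_0$ be $\PP^2$ or a Hirzebruch surface $\mathbb F_n$. Then $Y_0$ has a full primed collection of vector bundles for which $R$ and all $\coker\iota_\psi$, $\psi\neq0$, are vector bundles.
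\end{lem}
\begin{proof}
We first choose a full strong exceptional collection $(\Oc,\Oc(H),F_1,\dots,F_r)$, and put $h=h^0(H)$. On $\PP^2$ we take $(\Oc,\Oc(1),\Oc(2))$, with $h=3$.

On $\mathbb F_n$, let $f$ be a fiber, let $\sigma$ be a section with $\sigma^2=-n$, and put $H=\sigma+(n+2)f$. The direct image of $\Oc(H)$ on $\PP^1$ is $\Oc(n+2)\oplus\Oc(2)$. Hence $h=n+6$ and $h^0(H\pm f)=h\pm2$, and the maps
\begin{equation}\label{eq:mult}
H^0(H-f)\otimes H^0(f)\to H^0(H),\qquad H^0(H)\otimes H^0(f)\to H^0(H+f)
\end{equation}
are surjective. The collection $(\Oc,\Oc(f),\Oc(H),\Oc(H+f))$ is full and exceptional \cite{Or}, and it is strong. Mutating its middle pair gives $(\Oc,\Oc(H),F_1,F_2)$, where
\[
F_1=\coker\bigl(\Oc(f)\to H^0(H-f)^*\otimes\Oc(H)\bigr),\qquad F_2=\Oc(H+f).
\]
The sheaf $F_1$ is a vector bundle because $H-f$ is base point free. This collection is again strong: the only group whose vanishing is not immediate is $\Ext^1(F_1,F_2)$, and it is the cokernel of the first map in \eqref{eq:mult}.

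Put $P_0=\Oc$ and $P_1=\Oc(H)$, and let $F$ be one of the $F_i$. We claim that the module $\Hom(P_0\oplus P_1,F)$ has no preprojective summand.
\begin{itemize}
\item The dimension of $\Hom(P_0,F)$ is $6$ on $\PP^2$, and $h(h-2)-2$ or $h+2$ on $\mathbb F_n$. It is less than $h^2-1$, which excludes $P_k$ for $k\geq2$.
\item The map $\mu\colon H^0(H)\otimes\Hom(P_1,F)\to\Hom(P_0,F)$ is surjective, which excludes $P_0$.
\item A summand $P_1$ would give a functional $\alpha\neq0$ on $\Hom(P_1,F)$ with $(\id\otimes\alpha)(\ker\mu)=0$. Suppose that $F=\Oc(H+N)$, where $N$ is $H$ or $f$. Choose $0\neq t\in H^0(H-N)$ and nonzero $s,s'\in H^0(N)$ with $\alpha(s)=1$ and $\alpha(s')=0$. Then $ts'\otimes s-ts\otimes s'$ lies in $\ker\mu$ and is sent to $ts'\neq0$. Suppose instead that $F=F_1$ on $\mathbb F_n$, so that $\alpha\in H^0(H-f)$. Choose $0\neq s\in H^0(f)$ and a basis $(t_i)$ of $H^0(H-f)$. Then $\sum st_i\otimes t_i^*$ lies in $\ker\mu$ and is sent to $s\alpha\neq0$. This excludes $P_1$.
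\end{itemize}
By Recollection~\ref{kron}, $\RHom(P_k,F)$ lies in degree zero for all $k\geq0$. The triangle defining $P_{k+2}$ then shows that every morphism $P_k\to F$ is a sum of morphisms factoring through $P_{k+1}$.

The object $P_2$ is the pullback of the tangent bundle of $\PP^{h-1}$. It is a vector bundle of rank $h-1\geq2$ generated by $P_1$. So at each point the map $P_1\to\Hom(P_1,P_2)^*\otimes P_2$ sends a generator to a tensor of rank $h-1\geq2$. Its cokernel $P_3$ is therefore a vector bundle. A nonzero morphism $P_2\to P_3$ has the form $t\mapsto[\psi\otimes t]$ with $\psi\neq0$. It is injective on every fiber, since $\psi\otimes t$ has rank one for $t\neq0$. It follows that $P_4$ is a vector bundle too.

We take $E=P_3$ and $G=P_4$, so that $R=P_2$. We have checked (P2) and (P3). Each $F_i$ is generated by $P_1$, and hence by $P_3$. Since $P_4$ is also generated by $P_3$, (P1) holds.
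\end{proof}

\subsection{Blow-ups}

\begin{prop}\label{base}
Every smooth projective rational surface $Y$ has a full primed collection.
\end{prop}
\begin{proof}
Choose a sequence of $k$ point blow-ups $\pi\colon Y\to Y_0$ with $Y_0$ as in Lemma~\ref{minimal}. The pullback of the collection in that lemma is primed, because all the sheaves and cokernels involved are locally free. Let $e_j\subset Y$ be the total transform of the $j$-th exceptional curve, let $y_j\in Y_0$ be its image, and put $Q_j=\Oc(e_j)/\Oc$. Orlov's blow-up formula \cite{Or} gives a semiorthogonal decomposition
\[
\D(Y)=\langle Q_k,\dots,Q_1,\mathrm L\pi^*\D(Y_0)\rangle
\]
in which each $Q_j$ is exceptional.

Let $F$ be a vector bundle on $Y_0$. Computing on the $j$-th blow-up gives $\RHom(Q_j,\pi^*F)\simeq F|_{y_j}[-1]$, naturally in $F$. This proves (Q1), and together with (P1) it proves (Q2). The bundle $\pi^*R$ is trivial near $e_j$, so $(\pi^*R)(e_j)/\pi^*R\simeq Q_j^{\oplus\rk R}$. This proves (Q3). Finally $\RG(Q_i)=0$, so $\RHom(Q_j,Q_i)\simeq\RG(Q_i(-e_j))$ lies in degrees $0$ and $1$. We conclude by Proposition~\ref{absorb}.
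\end{proof}

\section{Adding stack structure}

We now describe the geometric steps of the induction. We first list the properties that a step must have and show that primed collections pass through it. Then we construct steps of three kinds: one along branch curves, one at points with abelian stabilizer, and one at points with non-abelian stabilizer.

\subsection{Steps}

\begin{defn}[Step]\label{step}
Let $\Yc$ and $\Xc$ be orbifold surfaces. Consider a diagram
\[
\Yc\xleftarrow{\ q\ }\Zc\xrightarrow{\ p\ }\Xc
\]
of proper birational morphisms, where $\Zc$ is an integral Deligne--Mumford stack and $q$ is flat and quasi-finite. Put $\Phi=\mathrm Rp_*q^*$. We call the diagram a \emph{step from $\Yc$ to $\Xc$} if there are torsion sheaves $Q_k,\dots,Q_1$ on $\Xc$, possibly none, such that:
\begin{itemize}
\item[(S1)] $\Phi$ is fully faithful, $\RHom(\Phi(-),Q_j)=0$ for all $j$, and the $Q_j$ together with the image of $\Phi$ generate $\D(\Xc)$;
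\item[(S2)] $(Q_k,\dots,Q_1)$ is a strong exceptional collection;
\item[(S3)] for each $j$ there is a sheaf $\Ec_j$ on $\Yc$ with
\[
\RHom(Q_j,\Phi F)\simeq\RG(\Yc,\Ec_j\otimes F)[-1],
\]
naturally in the torsion-free sheaf $F$;
\item[(S4)] for each $j$ there is an integral divisor $C\subset\Yc$ with trivial generic stabilizer, and a line bundle $L$ on $C$, such that $Q_j$ embeds in $p_*q^*L$.
\end{itemize}
\end{defn}

\begin{prop}\label{transport}
Suppose that there is a step from $\Yc$ to $\Xc$. If $\Yc$ has a full primed collection, then so does $\Xc$.
\end{prop}
\begin{proof}
Let $(E,G,F_1,\dots,F_r)$ be a full primed collection on $\Yc$. Write $F(n)$ for the twist by the $n$-th power of an ample line bundle on the coarse space $Y$, and put $\Phi_nF=\Phi(F(n))$.

The morphism $\Zc\to\Xc\times Y$ is proper and quasi-finite, so pushforward along it is exact. By Serre vanishing for $\Xc\times Y\to\Xc$, any given sheaf $F$ satisfies $\Phi_nF=p_*q^*F(n)$ for $n\gg0$. We take $n$ large enough for the members of the collection and for the kernels of the evaluation maps in (P1), including $R$.

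The functor $p_*q^*$ is left exact. It preserves ranks and torsion-free sheaves, since $q$ is flat and both maps are birational. As $\Phi_n$ is fully faithful, it carries our collection to a strong exceptional collection of torsion-free sheaves satisfying (P1) and (P2), with $\Phi_nR$ in the role of $R$. By left exactness, $\Phi_n(\iota_\psi)$ is injective for $\psi\neq0$, and its cokernel embeds in the torsion-free sheaf $p_*q^*((\coker\iota_\psi)(n))$. So (P3) holds, and the new collection is primed.

We claim that each $Q_j$ is absorbable for $n\gg0$. Condition (Q1) follows from (S3) and Serre vanishing. By (P1), the map $\Hom(E,F)\otimes\Ec_j\otimes E\to\Ec_j\otimes F$ is surjective for $F\in\{G,F_1,\dots,F_r\}$. After a high twist it is surjective on global sections, and by (S3) this is (Q2).

For (Q3), take $C$ and $L$ as in (S4), and put $N=(R\otimes\Oc(C))|_C$. Since $R$ is torsion-free and $\mathrm R^1p_*q^*R(n)=0$, we have an exact sequence
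\[
0\to\Phi_nR\to p_*q^*\bigl(R(n)\otimes\Oc(C)\bigr)\to p_*q^*N(n)\to0
\]
with torsion-free middle term. The generic stabilizer of $C$ is trivial, so the pushforward of $L^{-1}\otimes N$ to $Y$ has rank $\rk R\geq2$ along the image of $C$. For $n\gg0$, the sheaf $L^{-1}\otimes N(n)$ therefore has two sections which are independent at the generic point of $C$. They define an injection $L^{\oplus2}\to N(n)$. By (S4) we obtain $Q_j^{\oplus2}\subseteq p_*q^*N(n)$, and its preimage in the middle term is the required $\widetilde R$.

By (S1) and (S2), Proposition~\ref{absorb} now gives a full primed collection on $\Xc$.
\end{proof}

\subsection{Roots of curves}

Let $D\subset\Yc$ be a smooth connected curve along which $\Yc$ has trivial stabilizers. Let $q\colon\Xc\to\Yc$ be the $\ell$-th root stack along $D$, and write $q^*D=\ell\Dc$. For $1\leq k\leq\ell$ we have a closed immersion $i_k\colon k\Dc\to\Xc$ and a flat morphism $q_k\colon k\Dc\to D$ with $q_{k*}\Oc=\Oc$. For $N\in\D(D)$ put
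\[
\Theta_kN=(i_{1*}q_1^*N)\otimes\Oc(k\Dc),\qquad \Psi_kN=(i_{k*}q_k^*N)\otimes\Oc(k\Dc).
\]

\begin{rec}\label{rootsod}
The functors $q^*$ and $\Theta_k$ are fully faithful, and there is a semiorthogonal decomposition
\[
\D(\Xc)=\langle\Theta_{\ell-1}\D(D),\dots,\Theta_1\D(D),q^*\D(\Yc)\rangle.
\]
See \cite{IU15} and \cite[Theorem 4.7]{BLS}.
\end{rec}

\begin{prop}\label{root}
If $D\simeq\PP^1$, then $q$ and $p=\id_\Xc$ form a step from $\Yc$ to $\Xc$.
\end{prop}
\begin{proof}
Our torsion sheaves are the $\Psi_k\Oc_{\PP^1}(j)$ with $1\leq k<\ell$ and $j\in\{0,1\}$, in lexicographic order of $(k,j)$. For a line bundle $N$, the sheaf $\Psi_kN$ has a filtration with graded pieces $\Theta_1N,\dots,\Theta_kN$. So (S1) follows from Recollection~\ref{rootsod}.

Duality for the Cartier divisor $k\Dc$ gives
\begin{equation}\label{eq:dual}
\RHom(\Psi_kN,K)\simeq\RHom_D(N,q_{k*}\mathrm Li_k^*K)[-1].
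\end{equation}
Take $K=\Theta_{k'}N'$, where $N'$ is a line bundle and $1\leq k,k'<\ell$. Then $\mathrm Li_k^*K$ has cohomology sheaves $K(-k\Dc)$ in degree $-1$ and $K$ in degree $0$. The stabilizer $\mu_\ell$ acts on them with weights $k'-k$ and $k'$. Thus $q_{k*}\mathrm Li_k^*K$ is $N'[1]$ if $k=k'$, and is zero otherwise. Using the filtration, we find that $\RHom(\Psi_kN,\Psi_{k'}N')$ equals $\RHom_D(N,N')$ for $k\leq k'$ and vanishes for $k>k'$. This proves (S2).

Take $K=q^*F$ in \eqref{eq:dual}, with $F$ torsion-free. The derived restriction of $F$ to $D$ is the ordinary one, and we obtain (S3) with the sheaf $N^{-1}$. Finally $\Psi_kN\subseteq\Psi_\ell N=q^*(N\otimes\Oc(D))$, which gives (S4).
\end{proof}

\subsection{Digression: modifying a stack at a point}

The other two kinds of steps change $\Xc$ over a single point. We explain how to reduce their study to a linear model.

\begin{construction}[Gluing]\label{glue}
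Let $x\in X$ have stabilizer $\Gamma$, and put $\Xc_0=[\Aff^2/\Gamma]$ and $X_0=\Aff^2/\Gamma$. By the local structure of Deligne--Mumford stacks and Luna's slice theorem, there is an affine scheme $X'$ with \'etale maps to $X$ and $X_0$ such that
\[
\Xc\times_XX'\simeq\Xc_0\times_{X_0}X'.
\]
We may assume that the fibers over $x$ and over $0$ consist of the same single point.

Suppose that $\Yc_0\leftarrow\Zc_0\to\Xc_0$ is a diagram of stacks proper over $X_0$ whose arrows are isomorphisms over $X_0\setminus\{0\}$. Assume that $\Yc_0$ is smooth with coarse space projective over $X_0$, that $\Zc_0$ is integral, and that $\Zc_0\to\Yc_0$ is flat and quasi-finite. We pull the diagram back to $X'$ and glue it to the part of $\Xc$ over $X\setminus\{x\}$, using \cite[Theorem C]{Rydh}. The result is a diagram $\Yc\leftarrow\Zc\to\Xc$ of the shape considered in Definition~\ref{step}. Indeed, the coarse space of $\Yc_0$ is the blow-up of $X_0$ in an ideal of finite colength supported at $0$. So the coarse space of $\Yc$ is a blow-up of $X$, and is projective.

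The \'etale maps identify sheaves supported over $x$ with sheaves supported over $0$, compatibly with $\Ext$ groups. We use this identification without comment.
\end{construction}

By the projection formula, $\Phi$ has the left adjoint
\[
\Lambda(K)=(q_*\mathrm Lp^*K^\vee)^\vee,
\]
where $\vee$ denotes the derived dual. We write $\Phi_0$ and $\Lambda_0$ for the corresponding functors on the model. These functors, their unit and their counit commute with \'etale base change on $X$ and $X_0$.

\begin{lem}\label{local}
In the situation of Construction~\ref{glue}:
\begin{enumerate}
\item If $\Phi_0$ is fully faithful, or is an equivalence, then the same holds for $\Phi$.
\item If $Q$ is a sheaf supported over $0$ and $\RHom(\Phi_0(-),Q)=0$, then $\RHom(\Phi(-),Q)=0$.
\item The image of $\Phi$ and the sheaves supported over $x$ generate $\D(\Xc)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\Yc'=\Yc\times_XX'$. The morphism $\Yc'\to\Yc_0$ is flat and affine, so every sheaf on $\Yc'$ is a quotient of a pullback from $\Yc_0$. As $\Ext^3$ vanishes between sheaves on $\Yc'$, every sheaf is a direct summand in $\D(\Yc')$ of a three-term complex of such pullbacks. So pullbacks generate $\D(\Yc')$ as a thick subcategory. The same holds for $\Xc\times_XX'$. Hence the hypotheses on the unit and counit in (1), and the vanishing in (2), pass from the model to its base change to $X'$. Over $X\setminus\{x\}$ the unit and counit are isomorphisms and $Q$ is zero. This proves (1) and (2). For (3), note that the cone of $K\to\Phi\Lambda K$ is supported over $x$.
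\end{proof}

\subsection{Abelian stabilizers}\label{sec:abelian}

Call $x\in X$ \emph{special} if its stabilizer is neither trivial nor generated by a single reflection. In a chart $[\Aff^2/\Gamma]$ only the origin can be special, so there are finitely many special points.

\begin{prop}\label{abelian}
Let $x$ be a special point with abelian stabilizer $\Gamma$. Then there is a step from some $\Yc$ to $\Xc$ which is an isomorphism away from $x$. Moreover, the fiber of $Y$ over $x$ is a rational curve, and all stabilizers of $\Yc$ over $x$ are abelian of order less than $|\Gamma|$.
\end{prop}

\begin{construction}[The model]
Diagonalize $\Gamma$. A group is not the union of two proper subgroups, so some $g\in\Gamma$ has both eigenvalues different from $1$. Write $g=\diag(\zeta^{b_1},\zeta^{b_2})$, where $\zeta$ is a primitive root of unity of the same order $m_0$ as $g$, and $0<b_i<m_0$. Replacing $g$ by $g^{-1}$ if necessary, we may assume that $b_1+b_2\leq m_0$. Put
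\[
a_i=b_i/\gcd(b_1,b_2),\qquad a=a_1+a_2,\qquad\lambda(\tau)=\diag(\tau^{a_1},\tau^{a_2}).
\]
Then $\lambda$ is injective, and $\Gamma\cap\lambda(\Gm)=\lambda(\mu_m)$ for some $m\geq m_0\geq a$.

Let $\widehat\Gamma$ be the character group of $\Gamma$. It grades the coordinate ring $S=\CC[y_1,y_2]$ of $\Aff^2$, with $\deg y_i=\chi_i$ the $i$-th diagonal character. Grade $\CC[z_1,z_2,s]$ by $\widehat\Gamma\oplus\ZZ$, with
\[
\deg z_i=(\chi_i,a_i),\qquad\deg s=(0,-1).
\]
Put $t=s^m$. The subring $\CC[z_1,z_2,t]$ is graded by the subgroup
\[
\Xi=\{(\chi,d):\chi(\lambda(\tau))=\tau^d\text{ for all }\tau\in\mu_m\},
\]
which is the character group of $\widetilde\Gamma=\Gamma\cdot\lambda(\Gm)\subset\mathrm{GL}_2$. Define the toric stacks
\[
\Zc_0=[(\Aff^2_z\setminus0)\times\Aff^1_s\,/\,\Gamma\times\Gm],\qquad
\Yc_0=[(\Aff^2_z\setminus0)\times\Aff^1_t\,/\,\widetilde\Gamma].
\]
The morphism $p\colon\Zc_0\to\Xc_0$ given by $y_i=z_is^{a_i}$ is a weighted blow-up. The morphism $q\colon\Zc_0\to\Yc_0$ is the $m$-th root stack along $C=\{t=0\}$. So Construction~\ref{glue} applies.
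\end{construction}

\begin{proof}[Proof of Proposition~\ref{abelian}]
The coarse space of $C$ is $\PP^1$. The group $\widetilde\Gamma$ acts freely where $z_1z_2\neq0$, so $C$ has trivial generic stabilizer. Any stabilizer on $C$ meets $\lambda(\Gm)$ in at most $\max(a_1,a_2)<m$ elements. As $\lambda(\Gm)$ has index $|\Gamma|/m$ in $\widetilde\Gamma$, this stabilizer has order less than $|\Gamma|$. It remains to check (S1)--(S4).

Give $y_i$ the weight $a_i$, and let $I_d\subseteq S$ be spanned by the monomials of weight at least $d$. Thus $I_d=S$ for $d\leq0$. The \v Cech complex of the cover by $\{z_1\neq0\}$ and $\{z_2\neq0\}$ gives
\begin{equation}\label{eq:push}
p_*\Oc(\chi,d)=I_d(\chi)\ \text{ for all }d,\qquad\mathrm R^{>0}p_*\Oc(\chi,d)=0\ \text{ for }d>-a.
\end{equation}
For $\chi\in\widehat\Gamma$, let $\epsilon(\chi)\in\{0,\dots,m-1\}$ be determined by $(\chi,-\epsilon(\chi))\in\Xi$. Put
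\[
L_\chi=\Oc_{\Yc_0}(\chi,-\epsilon(\chi)),\qquad Q_\chi=(S/I_{m-\epsilon(\chi)})(\chi).
\]
Call $\chi$ \emph{old} if $\epsilon(\chi)<a$, and \emph{new} otherwise. We will show that the $Q_\chi$ with $\chi$ new, ordered by decreasing $\epsilon(\chi)$, have the required properties.

We have $\Oc(C)=\Oc(0,-m)$. So \eqref{eq:push} gives, for every $\chi$, an exact sequence
\begin{equation}\label{eq:Q}
0\to\Phi_0(L_\chi(-C))\to\Oc(\chi)\to Q_\chi\to0.
\end{equation}
If $\chi$ is old, then $\Phi_0L_\chi=\Oc(\chi)$, and hence $\Phi_0(L_\chi|_C)=Q_\chi$. Write $\CC_\chi=(S/I_1)(\chi)$ for the simple sheaves at the origin. A monomial of degree $\chi-\chi'$ and weight $w<m-\epsilon(\chi)$ contributes to $Q_\chi$ a composition factor $\CC_{\chi'}$ with $\epsilon(\chi')=\epsilon(\chi)+w$. Thus:
\begin{itemize}
\item[$(*)$] $\CC_\chi$ occurs once in $Q_\chi$, and every other factor $\CC_{\chi'}$ has $\epsilon(\chi')>\epsilon(\chi)$.
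\end{itemize}

\emph{Condition (S1).} The line bundles $\Oc(\chi,d)$ with $(\chi,d)\in\Xi$ generate $\D(\Yc_0)$. By the Koszul complex of $z_1,z_2$, those with $-a<d\leq0$ suffice. Since $a\leq m$, these are exactly the $L_\chi$ with $\chi$ old. Let $\chi,\chi'$ be old and put $d=\epsilon(\chi)-\epsilon(\chi')$, so that $-a<d<m$. A monomial of degree $\chi'-\chi$ has nonnegative weight congruent to $d$ modulo $m$, so it lies in $I_d$. By \eqref{eq:push},
\[
\RHom(L_\chi,L_{\chi'})=(I_d)_{\chi'-\chi}=S_{\chi'-\chi}=\RHom(\Oc(\chi),\Oc(\chi')).
\]
This identification is the map induced by $\Phi_0$, as one sees away from the origin. So $\Phi_0$ is fully faithful.

By $(*)$ we have $\RHom(\Oc(\chi'),Q_\chi)=0$ for $\chi'$ old and $\chi$ new. Hence $\RHom(\Phi_0(-),Q_\chi)=0$ for $\chi$ new. By $(*)$ and descending induction on $\epsilon$, the sheaves $Q_\chi$ for all $\chi$ generate every $\CC_\chi$. Those with $\chi$ old lie in the image of $\Phi$, since $L_\chi|_C$ is a sheaf on $\Yc$. Now (S1) follows from Lemma~\ref{local}.

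\emph{Condition (S2).} For new $\chi$ and $\chi'$, the sequence \eqref{eq:Q} for $\chi'$ gives
\[
\RHom(Q_{\chi'},Q_\chi)=\Hom(\Oc(\chi'),Q_\chi).
\]
By $(*)$ this is $\CC$ if $\chi'=\chi$. If $\chi'\neq\chi$, it vanishes unless $\epsilon(\chi')>\epsilon(\chi)$.

\emph{Condition (S3).} On the root stack we have $q_*\Oc(0,-e)=\Oc$ for $0\leq e<m$. Hence $\Lambda_0\Oc(\chi)=L_\chi$ for every $\chi$. By \eqref{eq:Q}, the object $\Lambda_0Q_\chi$ is the cone of a map $L_\chi(-C)\to L_\chi$ which is an isomorphism away from $C$. So $(\Lambda Q_\chi)^\vee=\Ec_\chi[-1]$, where $\Ec_\chi$ is \'etale locally the cokernel of an injective map of line bundles. For a torsion-free sheaf $F$, the derived tensor product of $\Ec_\chi$ and $F$ is then the ordinary one. Therefore
\[
\RHom(Q_\chi,\Phi F)=\RHom(\Lambda Q_\chi,F)=\RG(\Yc,\Ec_\chi\otimes F)[-1].
\]

\emph{Condition (S4).} Apply the left exact functor $p_*q^*$ to $0\to L_\chi(-C)\to L_\chi\to L_\chi|_C\to0$. By \eqref{eq:push} this embeds $Q_\chi$ in $p_*q^*(L_\chi|_C)$.
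\end{proof}

\subsection{Non-abelian stabilizers}

\begin{rec}[McKay correspondence]\label{mckay}
Let $\Gamma_0\subset\mathrm{SL}_2(\CC)$ be finite. The Hilbert scheme $M$ of $\Gamma_0$-clusters in $\Aff^2$ is the minimal resolution of $\Aff^2/\Gamma_0$. Let $Z\subset M\times\Aff^2$ be the universal cluster, which is finite and flat over $M$. Pullback to $Z$ followed by derived pushforward is an equivalence $\D(M)\simeq\D([\Aff^2/\Gamma_0])$. See \cite{KV,BKR}.
\end{rec}

\begin{prop}\label{nonabelian}
Let $x$ be a point with non-abelian stabilizer $\Gamma$. Then there is a step from some $\Yc$ to $\Xc$ which is an isomorphism away from $x$. Moreover, the fiber of $Y$ over $x$ is a union of rational curves, and all stabilizers of $\Yc$ over $x$ are cyclic.
\end{prop}
\begin{proof}
Put $\Gamma_0=\Gamma\cap\mathrm{SL}_2(\CC)$. The quotient $\Gamma/\Gamma_0$ is cyclic and acts faithfully on $M$. We apply Construction~\ref{glue} to
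\[
\Yc_0=[M/(\Gamma/\Gamma_0)],\qquad\Zc_0=[Z/\Gamma].
\]
Away from the origin $\Gamma_0$ acts freely, so both arrows are isomorphisms there. The scheme $Z$ is integral, since it is flat over $M$ and agrees with $\Aff^2$ away from the origin.

After pulling back along the \'etale covers $M\to\Yc_0$ and $[\Aff^2/\Gamma_0]\to\Xc_0$, the unit and counit of $(\Lambda_0,\Phi_0)$ become those of the equivalence in Recollection~\ref{mckay}. So $\Phi_0$ is an equivalence, and so is $\Phi$ by Lemma~\ref{local}. This is a step with no torsion sheaves.
\end{proof}

\section{Epilogue}\label{sec:end}

It remains to see that the modifications above remove all special points, and to assemble the proofs.

\subsection{Removing special points}

\begin{prop}\label{reduce}
For every orbifold surface $\Xc$ there is a finite chain of steps from an orbifold surface $\Yc$ to $\Xc$ with the following properties.
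\begin{enumerate}
\item The coarse space $Y$ is smooth and birational to $X$, and $\Yc$ is obtained from $Y$ by root constructions along disjoint smooth curves.
\item These curves are the strict transforms of the branch curves of $\Xc$, possibly together with some rational curves.
\end{enumerate}
\end{prop}
\begin{proof}
Applying Proposition~\ref{nonabelian} finitely many times, we may assume that all stabilizers are abelian. Each application of Proposition~\ref{abelian} replaces a special point by finitely many special points with abelian stabilizers of smaller order. This process terminates, and we reach a stack $\Yc$ with no special points. Every curve extracted along the way is rational, which gives (2).

The stack $\Yc$ is \'etale locally of the form $[\Aff^1/\mu_\ell]\times\Aff^1$. So $Y$ and the branch divisor are smooth, and $\Yc$ is the corresponding root stack by \cite[Theorem 1]{GS}.
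\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{B}]
The sum of a full strong exceptional collection is a tilting object, so (1) implies (2). A tilting object identifies $\D(\Xc)$ with the category of perfect complexes over a finite-dimensional algebra, so (2) implies (3). For the remaining implications, choose $\Yc$ as in Proposition~\ref{reduce}.

Assume (3). For each step we have $\Lambda\Phi\simeq\id$, so $K_0(\D(\Yc))$ is a direct summand of $K_0(\D(\Xc))$. By Recollection~\ref{rootsod} it contains $K_0(D)$, and hence $\mathrm{Pic}^0(D)$, for every branch curve $D$ of $\Yc$. This group is finitely generated only if $D$ has genus zero. So (4) holds.

Assume (4). Then $Y$ is a smooth rational surface, and $\Yc$ is obtained from it by root constructions along disjoint copies of $\PP^1$. By Proposition~\ref{root}, there is a chain of steps from $Y$ to $\Yc$, and hence from $Y$ to $\Xc$. The surface $Y$ has a full primed collection by Proposition~\ref{base}. So does $\Xc$, by Proposition~\ref{transport}. This proves (1).
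\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Write the toric stack in its Cox presentation $[W/H]$, where $W$ is open in an affine space and $H$ is diagonalizable. Let $K\subset H$ be the finite kernel of the action. Every sheaf splits according to the characters of $K$, and every character of $K$ extends to $H$. Hence the category of sheaves on $[W/H]$ is a product of $|K|$ copies of the category of sheaves on $\Xc=[W/(H/K)]$, and it suffices to treat $\Xc$.

The stack $\Xc$ is an orbifold surface whose coarse space is a toric surface, and its stabilizers are trivial on the open torus. So the coarse space is rational and every branch curve is a toric boundary curve, hence rational. Theorem~\ref{B} applies.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ARS} M. Auslander, I. Reiten, S. Smal\o, \emph{Representation Theory of Artin Algebras}, Cambridge University Press, 1995.
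\bibitem{BLS} D. Bergh, V. Lunts, O. Schn\"urer, Geometricity for derived categories of algebraic stacks, \emph{Selecta Math.} 22 (2016).
\bibitem{Bon} A. Bondal, Representations of associative algebras and coherent sheaves, \emph{Math. USSR-Izv.} 34 (1990).
\bibitem{BH} L. Borisov, Z. Hua, On the conjecture of King for smooth toric Deligne--Mumford stacks, \emph{Adv. Math.} 221 (2009).
\bibitem{BKR} T. Bridgeland, A. King, M. Reid, The McKay correspondence as an equivalence of derived categories, \emph{J. Amer. Math. Soc.} 14 (2001).
\bibitem{Ef} A. Efimov, Maximal lengths of exceptional collections of line bundles, \emph{J. London Math. Soc.} 90 (2014).
\bibitem{GS} A. Geraschenko, M. Satriano, A ``bottom up'' characterization of smooth Deligne--Mumford stacks, \emph{Int. Math. Res. Not.} (2017).
\bibitem{GR} G. Gugiatti, F. Rota, Full exceptional collections for anticanonical log del Pezzo surfaces, \emph{Int. Math. Res. Not.} (2023).
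\bibitem{HP06} L. Hille, M. Perling, A counterexample to King's conjecture, \emph{Compos. Math.} 142 (2006).
\bibitem{HP14} L. Hille, M. Perling, Tilting bundles on rational surfaces and quasi-hereditary algebras, \emph{Ann. Inst. Fourier} 64 (2014).
\bibitem{IU09} A. Ishii, K. Ueda, Dimer models and exceptional collections, arXiv:0911.4529.
\bibitem{IU15} A. Ishii, K. Ueda, The special McKay correspondence and exceptional collections, \emph{Tohoku Math. J.} 67 (2015).
\bibitem{KV} M. Kapranov, E. Vasserot, Kleinian singularities, derived categories and Hall algebras, \emph{Math. Ann.} 316 (2000).
\bibitem{Ka05} Y. Kawamata, Log crepant birational maps and derived categories, \emph{J. Math. Sci. Univ. Tokyo} 12 (2005).
\bibitem{Ka06} Y. Kawamata, Derived categories of toric varieties, \emph{Michigan Math. J.} 54 (2006).
\bibitem{Ka13} Y. Kawamata, Derived categories of toric varieties II, \emph{Michigan Math. J.} 62 (2013).
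\bibitem{King} A. King, Tilting bundles on some rational surfaces, preprint, 1997.
\bibitem{LO} B. Lerner, S. Oppermann, A recollement approach to Geigle--Lenzing weighted projective varieties, \emph{Nagoya Math. J.} 226 (2017).
\bibitem{Or} D. Orlov, Projective bundles, monoidal transformations, and derived categories of coherent sheaves, \emph{Russian Acad. Sci. Izv. Math.} 41 (1993).
\bibitem{Rydh} D. Rydh, \'Etale d\'evissage, descent and pushouts of stacks, \emph{J. Algebra} 331 (2011).
\bibitem{Blow} \emph{Tilting bundles on blowups along smooth centers}, arXiv:2612.43269.
\end{thebibliography}

\end{document}
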